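\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\proof}{\noindent{\bf Proof\ \ }}
\newcommand{\qed}{\hfill\rule{0.5em}{0.5em}\medskip}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\calg}{\mathcal G}
\newcommand{\cale}{\mathcal E}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{Asymptotic enumeration of regular matroids and totally unimodular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain asymptotic formulae for the numbers of regular matroids and of graphic matroids on $n$ elements, both labelled and unlabelled.

The numbers $r_n$ of regular matroids and $g_n$ of graphic matroids on $[n]$ satisfy
$$
r_n\sim 2g_n\sim B_{2n}2^{1-n}\exp\left(-\tfrac32w-\tfrac14w^2\right),
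$$
where $B_{2n}$ is a Bell number and $we^w=2n$. Almost every regular matroid is graphic or cographic. By contrast, the number of $n\times n$ totally unimodular matrices is
$$
\left(\frac{(2+o(1))\,n}{e\log n}\right)^{4n},
$$
and almost none of them is a network matrix or the transpose of one.

The proofs combine the random set partitions used by Cameron, Prellberg and Stark to count line graphs with recurrences derived from Seymour's decomposition theorem.
\end{abstract}

\noindent{\sc keywords: asymptotic enumeration, regular matroids, totally unimodular matrices, set partitions}

\section{Introduction}

A real matrix is {\em totally unimodular} if every square submatrix has determinant $0$ or $\pm1$. A matroid is {\em regular} if it is represented by such a matrix. It is {\em graphic} if it is the cycle matroid $M(G)$ of a multigraph $G$, and {\em cographic} if its dual is graphic. Graphic and cographic matroids are regular. Other terminology follows \cite{Ox}.

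Let $r_n$ and $g_n$ count the regular and the graphic matroids on $[n]=\{1,\ldots,n\}$, and let $\tilde r_n$ and $\tilde g_n$ count their isomorphism classes. Let $T(a,b)$ count the $a\times b$ totally unimodular matrices. We write $B_n$ for the Bell numbers and define $w$, $\mu$ and $\rho$ by
$$
we^w=2n,\qquad \mu=e^w=\frac{2n}{w},\qquad \rho=\frac{2n}{w^2}.
$$
Thus $w$ is the value at $2n$ of Lambert's function, and $w\sim\log n$.

\begin{theorem}\label{main}
The numbers of regular and graphic matroids satisfy
\begin{align}
r_n\sim2g_n&\sim B_{2n}2^{1-n}\exp\left(-\tfrac32w-\tfrac14w^2\right),\label{lab}\\
\tilde r_n\sim2\tilde g_n&\sim \frac{B_{2n}2^{1-n}}{n!}\exp\left(-\tfrac32w+\tfrac14w^2\right).\label{unlab}
\end{align}
If only simple matroids are counted, the coefficients of $w^2$ in (\ref{lab}) and (\ref{unlab}) become $-\frac12$ and $-\frac14$. If only $3$-connected matroids are counted, both become $-\frac34$.
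\end{theorem}

\begin{theorem}\label{typical}
Almost every regular matroid on $n$ elements, labelled or unlabelled, is either graphic of rank $\mu+O(n^{2/3})$ or cographic of rank $n-\mu+O(n^{2/3})$. It arises from a $3$-connected matroid with trivial automorphism group by replacing $j$ elements with series or parallel pairs, where $j\sim w^2/2$ in the labelled case and $j\sim w^2$ in the unlabelled case.
\end{theorem}

For matrices, and for matroids of intermediate rank, we obtain the count up to a subexponential factor.

\begin{theorem}\label{tu}
Fix $\alpha>0$ and let $a+b=n$ with $a,b\geq\alpha n$. Then
$$
T(a,b)=B_{2a}B_{2b}\,e^{o(n)}.
$$
The proportion of regular matroids on $n$ elements, labelled or unlabelled, that have rank $a$ is $\binom na^{-1}e^{o(n)}$.
\end{theorem}

Estimates for the number of all matroids and of representable matroids are given in \cite{BPP} and \cite{N}, and Wild \cite{Wi} found an asymptotic formula for binary matroids. Regular matroids have been catalogued up to $15$ elements \cite{FW}. To our knowledge no asymptotic formula was known for regular or graphic matroids, and it was not known whether almost all regular matroids are graphic or cographic. Counts of graphs with $n$ edges, such as those of Lupanov \cite{Lup} and of Cameron, Prellberg and Stark \cite{CPS}, give upper bounds for graphic matroids but not their asymptotics. For example, the number of $2$-covers found in \cite{CPS} exceeds $g_n$ by a factor asymptotic to $\exp(w+w^2/4)$.

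Almost all matroids are $3$-connected \cite{OSWW}, whereas by Theorem~\ref{typical} almost all regular matroids are connected but not $3$-connected. The theorem also shows that for large $n$ the numbers of regular matroids of ranks $0,\ldots,n$ are not unimodal: the sequence is symmetric, and its middle third has negligible sum. So the unimodality conjecture for all matroids (see \cite{D}) has no analogue for regular matroids.

Our starting point is the idea of \cite{CPS}. A graph with $n$ labelled edges is obtained from a random partition of $[2n]$ by joining $j$ to $j+n$, and a theorem of Whitney then transfers the count from graphs to the structures they induce. In \cite{CPS} these structures are line graphs; here they are cycle matroids. We also use the principle that a convolution of rapidly growing sequences is dominated by its extreme terms, as in \cite{Be}.

Section~2 collects the structural facts. Section~3 counts $3$-connected graphs by a probabilistic argument. Theorems~\ref{main} and \ref{typical} are proved in Section~4, and Theorem~\ref{tu} in Section~5.

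From now on graphs are simple and have no isolated vertices, and $\calg_n$ is the set of isomorphism classes of graphs with $n$ edges. Counts and sums of graphs or matroids are over isomorphism classes unless we say otherwise. A matroid $M$ has $|M|$ elements and $\beta(M)$ bases. The letter $C$ denotes a positive constant which may change from one occurrence to the next.

\section{Set partitions, graphs and matroids}

\subsection{Set partitions and graphs}

For a partition $\pi$ of $[2n]$, let $G(\pi)$ be the multigraph whose vertices are the blocks of $\pi$ and whose $j$th edge joins the blocks containing $j$ and $j+n$. The following is a version of Lemmas~1 and 2 of \cite{CPS}.

\begin{proposition}\label{lift}
If $G\in\calg_n$, then exactly $2^nn!/|\Aut G|$ partitions $\pi$ satisfy $G(\pi)\cong G$.
\end{proposition}
\proof Number and orient the edges in one of $2^nn!$ ways. Put $j$ at the tail and $j+n$ at the head of the $j$th edge. This produces every $\pi$ with $G(\pi)\cong G$. Two choices give the same partition precisely when they differ by an automorphism, and $\Aut G$ acts freely on the choices. \qed

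By Whitney's theorem \cite{Wh} (see \cite[Sections 5.3 and 8.1]{Ox}), for $n\geq4$ the map $G\mapsto M(G)$ is a bijection from the $3$-connected members of $\calg_n$ to the isomorphism classes of $3$-connected graphic matroids on $n$ elements. For these graphs $\Aut M(G)\cong\Aut G$.

\subsection{Decompositions of regular matroids}

We use three results of Seymour \cite{S}.
\begin{itemize}
\item A $3$-connected regular matroid which is not graphic, cographic or isomorphic to the ten-element matroid $R_{10}$ has an $R_{12}$-minor.
\item A regular matroid with an $R_{12}$-minor has an exact $3$-separation with at least six elements on each side.
\item If a $3$-connected binary matroid $M$ has an exact $3$-separation with at least four elements on each side, then $M$ is the $3$-sum along this separation of two matroids isomorphic to minors of $M$.
\end{itemize}

\begin{proposition}\label{three}
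Let $M$ be a $3$-connected regular matroid on $n>10$ elements which is neither graphic nor cographic, viewed as a set of vectors over $GF(2)$. Then $M$ has a partition $(X_1,X_2)$ with $6\leq|X_1|\leq|X_2|$ such that $\spn{X_1}\cap\spn{X_2}$ has dimension $2$. If $Z$ is the set of non-zero vectors of this intersection, then $N_i=X_i\cup Z$ is a $3$-connected regular matroid for $i=1,2$, and $\beta(M)\leq8\beta(N_1)\beta(N_2)$.
\end{proposition}
\proof The results just quoted give the partition. They also show that $N_1$ and $N_2$ are regular, since these are the simplifications of the parts of the $3$-sum.

Suppose that $(A,B)$ is a $1$- or $2$-separation of $N_i$, with $|A\cap Z|\geq2$. Put $U=\spn A\cap\spn B$ and $B'=B\setminus Z$. Since $Z\subseteq\spn A$, we have $\spn{B'}\cap\spn{M\setminus B'}\subseteq U$. If $U=0$, then $B'=B$ gives a $1$-separation of $M$. If $\dim U=1$, then $|B'|\leq1$ because $M$ is $3$-connected. Hence $B=\{x,y\}$ with $x\notin Z$, $y\in Z$ and $U=\spn y$, so $x$ is a coloop of $M$. Both cases are impossible.

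If $B$ is a basis of $M$, then $(B\cap X_i)\cup Z$ spans $N_i$. So $B\cap X_i$ extends to a basis $B_i$ of $N_i$ by vectors of $Z$. The sets $B_1$, $B_2$ and $B\cap Z$ determine $B$. \qed

Binary matroids are uniquely representable over $GF(2)$. Hence $M$ is determined up to isomorphism by $N_1$ and $N_2$, an ordered pair of elements in each (the first two vectors of $Z$), and the sets $X_i\cap Z$.

\begin{proposition}\label{forest}
Every regular matroid $M$ on $n\geq1$ elements is obtained by direct sums and $2$-sums from a list $N_1,\ldots,N_t$ of $3$-connected minors, called its {\em pieces}, with the following properties.
\begin{itemize}
\item[(a)] With $k_i=\max(|N_i|-3,0)$, we have $n-3t\leq\sum k_i\leq n-t$ and $\sum|N_i|\leq3n$.
\item[(b)] $M$ is determined by the list, one element of each piece, and a set of at most $t$ further elements of the pieces.
\item[(c)] $\beta(M)\leq\prod\beta(N_i)$. The rank and corank of $M$ differ by at most $t$ from the sums of the ranks and coranks of the pieces.
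\end{itemize}
\end{proposition}
\proof A component with at most two elements is a piece by itself. A larger component is a tree of $2$-sums of $3$-connected minors, each with at least three elements \cite[Section 8.3]{Ox}. If it has $m$ elements and $s$ pieces, their sizes add up to $m+2(s-1)$. This gives (a), and in particular $t\leq n$.

For (b), root the trees and list them one after another, each in preorder. The children of a piece are ordered by a fixed ordering of its elements. Record the base point joining each non-root piece to its parent, and the set of all base points that lead to children. These data determine the forest and the $2$-sums.

Finally, a basis of a $2$-sum is obtained from a pair of bases of its parts by discarding the base point, and each $2$-sum lowers the total rank and the total corank by one. This gives (c). \qed

We fix one such decomposition for each $M$.

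\section{Graphs: a probabilistic approach}

\subsection{Technical results}

Put $F(0)=1$, and for real $n\geq1$ put
$$
F(n)=\frac{\mu^{2n}e^{\mu-2n-1}}{2^n\,\Gamma(n+1)\sqrt{1+w}}\exp\left(-\tfrac32w-\tfrac34w^2\right).
$$
The formula $B_{2n}\sim\mu^{2n}e^{\mu-2n-1}/\sqrt{1+w}$ of Moser and Wyman \cite{MW} gives
\begin{equation}\label{Fbell}
F(n)\sim\frac{B_{2n}}{2^nn!}\exp\left(-\tfrac32w-\tfrac34w^2\right).
\end{equation}

\begin{lemma}\label{F}
For integers $n\geq1$ and $0\leq k\leq n$ the following hold.
\begin{itemize}
\item[(a)] $F(n-k)\sim\rho^{-k}F(n)$ uniformly for $k\leq w^3$.
\item[(b)] $F(n-k)\leq(C/\rho)^kF(n)$.
\item[(c)] For each fixed $\theta\in[0,1)$, $F(k)F(n-k)\leq C\binom nk^{-\theta}F(n)$.
\item[(d)] $F(k)\leq CF(n)$, $F(n)\leq CnF(n-1)$, and $F(n)=\left(\frac{2n}{e\log^2n}\right)^ne^{o(n)}$ as $n\to\infty$.
\end{itemize}
\end{lemma}
\proof We have $w'=w/(n(1+w))$ and $(2nw+\mu-2n)'=2w$. Therefore
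$$
(\log F)'=\log\rho+O(w/n),\qquad(\log F)''=(1+o(1))/n.
$$
These estimates and Stirling's formula give (a) and (d).

For $1\leq x\leq n$ we have $\rho(x)\geq\rho(n)x/n$, and $\int_{n-k}^n\log(n/x)\,dx\leq k$. Integrating $(\log F)'$ therefore gives (b) for $k<n$. The case $k=n$ follows on enlarging $C$.

The sequence $F(j)/j!^{\theta}$ is eventually log-convex. Changing finitely many terms gives a positive log-convex sequence $\Phi$, and $\Phi(k)\Phi(n-k)\leq\Phi(0)\Phi(n)$. This proves (c). \qed

Let $\ell(G)$ be the number of vertices of $G$ of degree at most $2$. We use the convention $0^0=1$.

\begin{lemma}\label{weighted}
Uniformly for $0\leq z\leq1$,
$$
\sum_{G\in\calg_n}\frac{z^{\ell(G)}}{|\Aut G|}\sim F(n)\exp\left(z\left(w+\tfrac12w^2\right)\right).
$$
Graphs whose number of vertices differs from $\mu$ by more than $n^{2/3}$ contribute a proportion $o(1)$ of the sum.
\end{lemma}
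\proof Give a partition of $[2n]$ weight $z^\ell$ if it has $\ell$ blocks of size at most $2$. By Proposition~\ref{lift}, $2^nn!$ times our sum is the total weight of the partitions $\pi$ for which $G(\pi)$ is simple.

We use the standard Poisson representation of block sizes \cite{AT}. Let $Z_1,Z_2,\ldots$ be independent Poisson variables with means $zw^k/k!$ for $k\leq2$ and $w^k/k!$ for $k\geq3$. Put $S=\sum kZ_k$. If $\sum kc_k=2n$, there are $(2n)!/\prod(k!^{c_k}c_k!)$ partitions having $c_k$ blocks of size $k$ for each $k$. Their total weight is
\begin{equation}\label{poisson}
(2n)!\,w^{-2n}e^{\mu-1-(1-z)(w+w^2/2)}\,\BP(Z_k=c_k\mbox{ for all }k).
\end{equation}
Let $\sigma^2=w(w+1)\mu$. For $|u|\leq n^{-2/5}$ we have
$$
\log\BE e^{iu(S-2n)}=-\tfrac12\sigma^2u^2+O(w^2|u|+\mu w^3|u|^3)=-\tfrac12\sigma^2u^2+o(1).
$$
For $n^{-2/5}\leq|u|\leq\pi$ and large $n$,
$$
|\BE e^{iuS}|\leq\exp\left(e^{w\cos u}-e^w+O(w^2)\right)\leq\exp(-n^{1/6}).
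$$
Fourier inversion gives $\BP(S=2n)\sim(2\pi\sigma^2)^{-1/2}$, uniformly in $z$. Sum (\ref{poisson}) and compare with the case $z=1$. The total weight of all partitions is then seen to be asymptotic to
\begin{equation}\label{total}
B_{2n}\exp\left(-(1-z)(w+w^2/2)\right).
\end{equation}

Call $(c_k)$ {\em typical} if $c_k=0$ for all $k>w^3$ and
$$
\left|\sum c_k-\mu\right|\leq n^{2/3},\qquad\left|\sum k(k-1)c_k-2nw\right|\leq n^{2/3}.
$$
The probability that $Z_k>0$ for some $k>w^3$ is $O(e^{-w^3})$. The sums $\sum Z_k$ and $\sum k(k-1)Z_k$, restricted to $k\leq w^3$, have means $\mu+O(w^2)$ and $2nw+O(w^2)$. They are compound Poisson with jumps at most $w^6$ and variances at most $w^{12}\mu$. By Bernstein's inequality, each deviates from its mean by more than $n^{2/3}/2$ with probability $O(\exp(-n^{1/4}))$. Hence atypical partitions carry a proportion $O(\sigma e^{-w^3})=o(e^{-w^2})$ of the weight.

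Given the block sizes, $G(\pi)$ is distributed as the random pairing with these sizes as degrees. McKay \cite{Mc} proved that if degrees $d_i$ have sum $2n$ and maximum $\Delta=o(n^{1/4})$, then the pairing is simple with probability
$$
\exp\left(-\nu-\nu^2+O(\Delta^4/n)\right),\qquad\nu=\frac1{4n}\sum d_i(d_i-1).
$$
For typical sizes $\nu=w/2+O(n^{-1/3})$, so this probability is asymptotic to $\exp(-w/2-w^2/4)$. Both assertions now follow from (\ref{total}) and (\ref{Fbell}). \qed

\subsection{Asymptotic enumeration of 3-connected graphs}

Connectivity and symmetry of random graphs with given degrees are studied in \cite{Luc,McW}. The parameter $z$ lets us prove what we need directly. Put $z_n=n^{-1/10}$, $a_0=1$ and
$$
a_n=\sum_{G\in\calg_n}z_n^{\ell(G)}.
$$
Let $a_n'$ be the part of this sum coming from graphs with a non-trivial automorphism.

\begin{lemma}\label{sym}
We have $a_n=O(F(n))$ and $a_n'=o(F(n))$.
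\end{lemma}
\proof Suppose that $G\in\calg_n$ has a non-trivial automorphism. Choose one of prime order $q$, with $c$ cycles of length $q$ covering a set $V$ of vertices. Let $k\geq1$ be the number of edges meeting $V$, and let $H\in\calg_{n-k}$ be formed by the other edges. Each of the $k$ edges has at most one end outside $V$. So $\ell(H)\leq\ell(G)+k$, and the number $s$ of vertices outside $V$ and $H$ is at most $k$. Also $qc\leq2k$.

We count the possibilities for $G$, given $H$ and $k$. There are at most $4k^3$ choices of $(q,c,s)$, and these determine the vertex set and the automorphism up to renaming. An edge which meets $V$ and is fixed by the automorphism is one of the cycles, with $q=2$. There are at most $2^k$ choices for the set of such edges.

The other edges meeting $V$ form at most $k/2$ orbits. Choose a base vertex in each cycle, and represent each orbit by an edge at a base vertex. There are at most $2^{c+k/2}\leq4^k$ choices for the numbers of representatives at the base vertices. There are at most $(2n)^{k/2}$ choices for their other ends.

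In all there are at most $(C\sqrt n)^k$ possibilities for $G$. Since $z_n$ decreases with $n$,
$$
a_n'\leq\sum_{k=1}^n(Cn^{3/5})^ka_{n-k}.
$$
If $a_j\leq KF(j)$ for all $j<n$, then Lemma~\ref{F}(b) gives $a_n'\leq\varepsilon_nKF(n)$, where $\varepsilon_n=O(n^{3/5}/\rho)$ tends to $0$ and does not depend on $K$. By Lemma~\ref{weighted}, $a_n\leq(1+o(1))F(n)+a_n'$. So for a large enough $K$, induction gives $a_n\leq KF(n)$ for all $n$, and both assertions follow. \qed

Call $G\in\calg_n$ {\em good} if it is $3$-connected, has trivial automorphism group, and has a number of vertices within $n^{2/3}$ of $\mu$.

\begin{lemma}\label{good}
The numbers of good graphs and of $3$-connected graphs in $\calg_n$ are both asymptotic to $F(n)$.
\end{lemma}
\proof Apply Lemma~\ref{sym} and the case $z=0$ of Lemma~\ref{weighted}. They show that $(1+o(1))F(n)$ graphs in $\calg_n$ have minimum degree at least $3$. All but $o(F(n))$ of these have trivial automorphism group and the required number of vertices.

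Suppose that $G$ has minimum degree at least $3$ and is not $3$-connected. Then $G$ is the edge-disjoint union of graphs $G_1\in\calg_k$ and $G_2\in\calg_{n-k}$ which share at most two vertices, each having a vertex outside the other. We may assume $3\leq k\leq n/2$, and we have $\ell(G_i)\leq2$. At most $z_j^{-2}a_j=O(j^{1/5}F(j))$ members of $\calg_j$ have $\ell\leq2$, and there are $O(k^2n^2)$ ways to glue $G_1$ to $G_2$. By Lemma~\ref{F}(c), the number of such $G$ is at most
$$
Cn^{11/5}F(n)\sum_{3\leq k\leq n/2}k^3\binom nk^{-9/10}=O\left(n^{-1/2}F(n)\right).
$$
\qed

\section{Regular matroids: a recursive approach}

The next two lemmas allow a weight $\phi\geq0$ on isomorphism classes of regular matroids. In this section $\phi=1$; another weight is used in Section~5. In both lemmas $\theta\in[0,1)$ is fixed.

\subsection{Asymptotic enumeration of 3-connected regular matroids}

\begin{lemma}\label{recur}
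Suppose that
\begin{itemize}
\item[(i)] the $3$-connected graphic and cographic matroids on $n$ elements have total weight $O(F(n))$;
\item[(ii)] in Proposition~\ref{three}, with $k=|X_1|$, we have $\phi(M)\leq K(n,k)\phi(N_1)\phi(N_2)$, where $K(n,k)=C\min\{C^k,n\binom nk^\theta\}$.
\end{itemize}
Then the $3$-connected regular matroids on $n$ elements which are neither graphic nor cographic have total weight $e_n=o(F(n))$.
\end{lemma}
\proof Let $y_n$ be the total weight of the $3$-connected regular matroids on $n$ elements, and put $Y_k=y_k+\cdots+y_{k+3}$. By Proposition~\ref{three} and the remark after it, for $n>10$,
\begin{equation}\label{rec}
e_n\leq C\sum_{6\leq k\leq n/2}k^2n^2K(n,k)Y_kY_{n-k}.
\end{equation}
This recurrence is quadratic, so an inductive hypothesis $y_j\leq CF(j)$ would not reproduce itself. We replace the constant by a bounded sequence. Fix $\eta>0$ with $\theta':=1-2\eta>\max(\theta,9/10)$. For a constant $L$, to be chosen later, put
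$$
D(j)=\prod_{7\leq i\leq j}\max(1,L/i)^\eta.
$$
This sequence is non-decreasing and bounded, and $D(j)\geq\max(1,L/7)^\eta$ for $j\geq7$. Whatever the value of $L$, for $6\leq k\leq n/2$ we have
\begin{equation}\label{D}
\frac{D(k+3)D(n-k+3)}{D(n)}\leq\prod_{s=1}^{k-3}\left(\frac{n-k+3+s}{6+s}\right)^\eta\leq\binom n{k-3}^\eta.
\end{equation}

Suppose that $y_j\leq F(j)D(j)$ for $7\leq j<n$. Then $Y_k\leq CF(k+3)D(k+3)$ for $6\leq k\leq n-6$, with $C$ independent of $L$. By Lemma~\ref{F}(d) and (c),
$$
F(k+3)F(n-k+3)\leq Ck^6F(k-3)F(n-k+3)\leq Ck^6\binom n{k-3}^{\eta-1}F(n).
$$
So (\ref{rec}) and (\ref{D}) give $e_n\leq\varepsilon_nF(n)D(n)$, where
$$
\varepsilon_n=C\sum_{6\leq k\leq n/2}n^2k^8K(n,k)\binom n{k-3}^{-\theta'}
$$
does not depend on $L$. For each fixed $k$ the summand is $O(n^{2-3\theta'})=o(1)$. For $k\geq k_0$ it is at most $Cn^{14}\binom n{k_0-3}^{\theta-\theta'}$, which is $O(n^{-2})$ if $k_0$ is a large enough constant. Hence $\varepsilon_n\to0$.

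Choose $n_0\geq10$ so that $\varepsilon_n\leq1/2$ for $n>n_0$. Then choose $L$ so large that $y_j\leq F(j)D(j)$ for $7\leq j\leq n_0$, and that the weight in (i) is at most $F(n)D(n)/2$ for all $n\geq7$. Induction gives $y_n\leq F(n)D(n)$ for all $n\geq7$. As $D$ is bounded, $e_n=o(F(n))$. \qed

Call a matroid {\em good} if it is the cycle matroid of a good graph or the dual of one. For large $n$ the two kinds have ranks on opposite sides of $n/2$, so they are distinct. Put $\kappa=1$ when counting graphic matroids and $\kappa=2$ when counting regular matroids; when $\kappa=1$ we use only the first kind.

Let $\tau_n$ be the number of $3$-connected matroids on $n$ elements in the class being counted. Whitney's theorem, Lemma~\ref{good} and Lemma~\ref{recur} with $\phi=1$ give
\begin{equation}\label{tau}
\tau_n\sim\kappa F(n),
\end{equation}
and almost all of these matroids are good. A good matroid has $n!$ distinct labellings, so the labelled count is asymptotic to $\kappa\,n!F(n)$. By (\ref{Fbell}), this proves Theorem~\ref{main} for $3$-connected matroids.

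\subsection{The largest piece}

For $k_i\geq0$ with sum $m$, put $\cale(k_1,\ldots,k_t)=\sum k_i\log(m/k_i)$, omitting terms with $k_i=0$. Put $J=n^{9/10}$.

\begin{lemma}\label{pieces}
Suppose that the $3$-connected regular matroids on $n$ elements have total weight $O(F(n))$, and that in Proposition~\ref{forest}
$$
\phi(M)\leq C^te^{\theta\cale(k_1,\ldots,k_t)}\prod\phi(N_i).
$$
Then the regular matroids on $n$ elements have total weight at most $F(n)e^{o(n)}$. Moreover, only $o(F(n))$ regular matroids on $n$ elements have no piece of size at least $n-J$.
\end{lemma}
\proof Fix $t$. There are at most $\binom nt\leq(en/t)^t$ sequences $(k_i)$, and each has $\prod(k_i+1)\leq(n/t)^t$. By Lemma~\ref{F}(d), the choices for $N_i$ with one distinguished element have total weight at most $C(k_i+1)^4F(k_i)$. There are at most $(3en/t)^t$ choices for the set in Proposition~\ref{forest}(b). So the matroids with $t$ pieces and with $(k_i)$ in a given set $\mathcal K$ have total weight at most
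\begin{equation}\label{code}
\left(C(n/t)^6\right)^t\max_{(k_i)\in\mathcal K}e^{\theta\cale(k_1,\ldots,k_t)}\prod F(k_i).
\end{equation}
Let $m=\sum k_i\leq n-t$. Since $(k/e)^k\leq k!\leq3(k+1)(k/e)^k$, we have
$$
e^{\cale(k_1,\ldots,k_t)}\leq\binom m{k_1,\ldots,k_t}\prod3(k_i+1).
$$
Repeated use of Lemma~\ref{F}(c) now bounds the maximum in (\ref{code}) by $(Cn/t)^tF(m)$. Also $F(m)\leq(C/\rho)^tF(n)$, by parts (d) and (b) of that lemma. Thus (\ref{code}) is at most
$$
\left(C(n/t)^7/\rho\right)^tF(n).
$$
The sum of this over $t>n^{0.87}$ is $o(F(n))$, and the sum over $t\leq n^{0.87}$ is at most $F(n)\exp(O(n^{0.88}))$. This proves the first assertion.

For the second, take $\phi=1$ and $\theta=0$, as (\ref{tau}) allows. We may assume that $t\leq n^{0.87}$ and that every $k_i\leq n-J$. Put $k_0=n-m\leq3t$. Some subfamily of $k_0,\ldots,k_t$ has sum $k\in[J,n-J]$: either one term is at least $J$, or we add terms until their sum first reaches $J$. By Lemma~\ref{F}(c),
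$$
\prod_{i=1}^tF(k_i)\leq C^tF(k)F(n-k)\leq C^t2^{-J/2}F(n).
$$
By (\ref{code}), these matroids number at most $\exp(O(n^{0.88}))2^{-J/2}F(n)=o(F(n))$. \qed

\subsection{Asymptotic enumeration of regular and graphic matroids}

We now complete the proofs of Theorems~\ref{main} and \ref{typical}. Put $d=2$ when counting all matroids in the class, and $d=1$ when counting simple ones. Put $c=d$ for the unlabelled count and $c=d/2$ for the labelled count. Let $A_n$ be the unlabelled count, or the labelled count divided by $n!$. We shall prove that
\begin{equation}\label{goal}
A_n\sim\kappa F(n)e^{cn/\rho}=\kappa F(n)e^{cw^2/2}.
\end{equation}
By (\ref{Fbell}), this gives the remaining formulae of Theorem~\ref{main}.

For the lower bound, take $j\leq w^3$ and a good matroid $N$ on $n-j$ elements. Replace $j$ of its elements by series or parallel pairs, using only series pairs if $d=1$. These pairs are the only circuits and cocircuits of size two in the result, so $N$ can be recovered. Since $\Aut N$ is trivial, $N$ gives $d^j\binom{n-j}j$ non-isomorphic matroids, each with exactly $2^j$ automorphisms. By Lemma~\ref{F}(a), the contribution to $A_n$ from a given $j$ is
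\begin{equation}\label{lower}
(\kappa+o(1))F(n-j)\,c^j\binom{n-j}j=(\kappa+o(1))F(n)\frac{(cn/\rho)^j}{j!},
\end{equation}
uniformly in $j$. Since $cn/\rho\leq w^2$, the sum over $j\leq w^3$ is asymptotic to the right side of (\ref{goal}).

For the upper bound, Lemma~\ref{pieces} lets us consider only matroids $M$ having a piece $N$ with $n-j$ elements, where $j\leq J$. As $N$ is a minor of $M$, it is graphic if $M$ is. We obtain $M$ from $N$ by $2$-summing pointed regular matroids onto some of its elements, and then taking a direct sum with a regular matroid, possibly empty.

A pointed matroid with $k$ elements besides the base point increases the size by $k-1$. For $k=2$ it is $U_{2,3}$ or $U_{1,3}$, and $U_{1,3}$ cannot occur if $M$ is simple. For $k\geq3$ there are at most $p_k:=(k+1)\tilde r_{k+1}$ possibilities, and $p_k\leq(Ck)^k$ by Lemmas~\ref{pieces} and \ref{F}(d). Define
$$
Q(x)=1+cx+\sum_{3\leq k\leq J+1}p_kx^{k-1},\qquad R(x)=\sum_{0\leq k\leq J}\tilde r_kx^k.
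$$
Then
\begin{equation}\label{upper}
A_n\leq o(F(n))+\sum_{j\leq J}\tau_{n-j}\,[x^j]\,Q(x)^nR(x).
\end{equation}
In the labelled case, (\ref{upper}) follows from the product rule for exponential generating functions. The coefficient for $k=2$ is $d/2!=c$, and every other coefficient is at most its unlabelled counterpart.

For $x=O(1/\rho)$ we have $Jx\to0$, so $Q(x)=1+cx+O(x^2)$ and $R(x)=1+O(x)$. Hence $Q(x)^nR(x)\sim e^{cnx}$. By (\ref{tau}) and Lemma~\ref{F}(a), the terms of (\ref{upper}) with $j\leq w^3$ add up to at most
$$
(\kappa+o(1))F(n)Q(1/\rho)^nR(1/\rho)\sim\kappa F(n)e^{cn/\rho}.
$$
By Lemma~\ref{F}(b), the other terms add up to at most
$$
CF(n)2^{-w^3}Q(2C/\rho)^nR(2C/\rho)\leq F(n)2^{-w^3}e^{O(w^2)}=o(F(n)).
$$
This proves (\ref{goal}) and Theorem~\ref{main}.

It follows that almost all regular matroids are among those constructed for the lower bound. These are graphic or cographic and have the ranks stated in Theorem~\ref{typical}. By (\ref{lower}), the number $j$ of pairs is within total variation distance $o(1)$ of a Poisson variable with mean $cw^2/2$. This proves Theorem~\ref{typical}. \qed

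\section{Totally unimodular matrices: an entropy approach}

Let $n=a+b$. A totally unimodular $a\times b$ matrix $A$ gives a regular matroid on $[n]$ with basis $[a]$, represented by $[I\ A]$, and every such matroid arises in this way. The matroid determines the support of $A$. By Camion's theorem \cite[Section 10.1]{Ox}, two totally unimodular matrices with the same support differ by sign changes of rows and columns. So a matroid $M$ with $\gamma(M)$ components comes from $2^{n-\gamma(M)}$ matrices, and
\begin{equation}\label{Tab}
T(a,b)=a!\,b!\sum_M\frac{2^{n-\gamma(M)}\beta(M)}{|\Aut M|},
\end{equation}
where the sum is over regular matroids of rank $a$ and corank $b$.

Under the hypothesis of Theorem~\ref{tu}, Lemma~\ref{F}(d) and (\ref{Fbell}) give
\begin{equation}\label{FF}
F(a)F(b)=F(n)\binom na^{-1}e^{o(n)}=\frac{B_{2a}B_{2b}}{2^na!\,b!}\,e^{o(n)}.
\end{equation}
Also $\tilde r_n$ and $r_n/n!$ are both $F(n)e^{o(n)}$. So Theorem~\ref{tu} follows from (\ref{Tab}), (\ref{FF}) and the next two lemmas.

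\subsection{The upper bound}

\begin{lemma}\label{tuupper}
Uniformly in $a$, the regular matroids $M$ on $n$ elements with rank $a$ satisfy
$$
\sum_M\beta(M)\leq F(n)\binom na^{-1}e^{o(n)}.
$$
\end{lemma}
\proof Let $H(p)=-p\log p-(1-p)\log(1-p)$. Fix $0<\delta<1/4$, and put
$$
\theta=1-\delta,\qquad\varepsilon=2H(2\delta),\qquad h(p)=H(\delta+(1-2\delta)p).
$$
For $v=(x,y)$ with $x,y\geq0$, put $|v|=x+y$ and
$$
\Lambda(v)=|v|\left(\theta h(x/|v|)-\varepsilon\right),\qquad\Lambda(0)=0.
$$
This function is symmetric in $x$ and $y$. It is Lipschitz, because $h$ is smooth on $[0,1]$. The entropy of a mixture satisfies $H(\sum\lambda_ip_i)\leq\sum\lambda_iH(p_i)-\sum\lambda_i\log\lambda_i$, and therefore
\begin{equation}\label{mix}
\Lambda\left(\sum v_i\right)\leq\sum\Lambda(v_i)+\theta\,\cale(|v_1|,\ldots,|v_t|).
\end{equation}
Let $v(M)$ be the pair formed by the rank and corank of $M$, and put $\phi(M)=\beta(M)e^{\Lambda(v(M))}$. We check the hypotheses of Lemmas~\ref{recur} and \ref{pieces}.

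Since $\phi$ is invariant under duality, for (i) it is enough to consider $3$-connected graphic matroids, of rank $a$ say. If $a\leq\delta n$, then $\beta(M)\leq e^{nH(2\delta)}$ and $h(a/n)\leq H(2\delta)$, so $\phi(M)\leq1$. These matroids contribute $O(F(n))$ by Lemma~\ref{good}. If $a>\delta n$, we specify the graph by a spanning tree and $n-a$ further edges. This can be done in at most
$$
4^an^{2(n-a)}/(n-a)!\leq(4e)^nn^{(1-\delta)n}
$$
ways. Since $\phi\leq4^n$, these matroids contribute $o(F(n))$ by Lemma~\ref{F}(d).

For (ii), let $v_i$ be the multiple of $v(N_i)$ with $|v_i|=|X_i|$. Then $v_i=v(N_i)+O(1)$ and $v(M)=v_1+v_2+O(1)$. The difference
$$
\Lambda(v(M))-\Lambda(v(N_1))-\Lambda(v(N_2))
$$
is $O(k)$ by the Lipschitz property, and is at most $\theta\cale(k,n-k)+O(1)$ by (\ref{mix}). As $e^{\cale(k,n-k)}\leq(n+1)\binom nk$, the bound on $\beta(M)$ in Proposition~\ref{three} gives (ii). By Lemma~\ref{recur}, the $3$-connected regular matroids on $n$ elements have total weight $O(F(n))$.

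For the pieces in Proposition~\ref{forest}, let $v_i$ be the multiple of $v(N_i)$ with $|v_i|=k_i$. Then $v_i=v(N_i)+O(1)$ and $v(M)=\sum v_i+O(t)$. So (\ref{mix}) and Proposition~\ref{forest}(c) give the remaining hypothesis of Lemma~\ref{pieces}.

Thus $\sum_M\phi(M)\leq F(n)e^{o(n)}$. Since $h\geq H$, we have
$$
\Lambda(a,n-a)\geq\log\binom na-(\delta+\varepsilon)n.
$$
The lemma follows because $\delta+\varepsilon$ can be made arbitrarily small. \qed

\subsection{The lower bound}

\begin{lemma}\label{tulower}
If $a,b\geq\alpha n$, then at least $F(a)F(b)e^{-o(n)}$ regular matroids of rank $a$ and corank $b$ have $o(n)$ components and $e^{o(n)}$ automorphisms.
\end{lemma}
\proof Write $\mu(x)$ for the value of $\mu$ at $x$. Put $s=\mu(b)-\mu(a)=O(n/\log n)$ and $L=n/(\log n)^{3/2}$. Take good graphs $G_1$ and $G_2$ with
$$
n_1=\lfloor b+s-L\rfloor\quad\mbox{and}\quad n_2=\lfloor a-s-L\rfloor
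$$
edges. Since $\mu'(x)=O(1/\log x)$, the matroid $M(G_1)\oplus M(G_2)^*$ has rank
$$
\mu(n_1)+n_2-\mu(n_2)+O(n^{2/3})=a-L+O(n/\log^2n)
$$
and corank $b-L+O(n/\log^2n)$. Adding $O(L)$ loops and coloops gives rank $a$ and corank $b$.

The two large components are not isomorphic and have trivial automorphism groups. So the result has $O(L)$ components and $e^{O(L\log n)}=e^{o(n)}$ automorphisms. It also determines $G_1$ and $G_2$. By Lemma~\ref{good} we obtain $(1+o(1))F(n_1)F(n_2)$ matroids. This is $F(a)F(b)e^{o(n)}$ by Lemma~\ref{F}(d), because $n_1=b+o(n)$, $n_2=a+o(n)$ and $(n-n_1-n_2)\log n=o(n)$. \qed

This completes the proof of Theorem~\ref{tu}. Since $B_{2n}=(2n/(e\log n))^{2n}e^{o(n)}$, it gives the estimate for $T(n,n)$ in the abstract.

An $a\times b$ network matrix is specified by a directed tree with $a$ labelled edges and $b$ ordered pairs of its vertices. There are therefore at most $C^nn^{a+2b}$ network matrices and $C^nn^{2a+b}$ transposes of network matrices of this size. For $a,b\geq\alpha n$, both are negligible compared with $T(a,b)=n^{2a+2b-o(n)}$.

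\end{document}
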